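\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypinner}{Hypothesis}
\newenvironment{hyp}[1]{\renewcommand\thehypinner{#1}\hypinner}{\endhypinner}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bH}{\mathbf H}
\newcommand{\bff}{\mathbf f}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short proof of almost global existence for Hamiltonian PDEs on manifolds with globally integrable geodesic flow}
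\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bambusi, Feola, Langella and Monzani on almost global existence and $H^s$ stability for semilinear Hamiltonian PDEs whose linear part is a globally integrable quantum system. The high modes are controlled by an explicit quadratic expression in the space--time Fourier coefficients of the solution. The low modes then need only the formal Birkhoff construction in finite dimension. No calculus of polynomials with localized coefficients is required.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Hamiltonian PDE on a compact manifold, with a datum of small size $\epsilon$ in $H^s$. One speaks of almost global existence when, for each $r$ and all large $s$, the solution stays of size $\epsilon$ in $H^s$ up to times $\epsilon^{-r}$.

Results of this type go back to \cite{Bam,BG} in dimension one and to \cite{BDGS} on Zoll manifolds. There the small divisors are bounded below in terms of the third largest index. On other manifolds one usually has only a bound in terms of the largest one. Bambusi, Feola and Montalto \cite{BFM} overcame this on flat tori by means of Bourgain's clusters (see also \cite{BC}). Bambusi, Feola, Langella and Monzani \cite{BFLM} then extended the result to the globally integrable quantum systems of \cite{BL}. In the absence of clusters, the times $\epsilon^{-r}$ are reached in \cite{BFG,BBGI,SLD}. In those works, however, the norm which stays small is weaker than the one required of the datum, so they do not contain the theorem of \cite{BFLM}.

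The purpose of this paper is to prove the main result of \cite{BFLM} (Theorem 2.8 there, Theorem \ref{main} here) in a simpler way. The original proof puts the whole infinite dimensional Hamiltonian in normal form. This calls for multilinear estimates on eigenfunctions, a class of polynomials with localized coefficients, tame estimates in this class, and a long case analysis showing that the class is stable under Poisson brackets. We use none of these. The only outside tools are the basic pseudodifferential calculus and the smoothness of composition operators on Sobolev spaces.

\medskip\noindent
{\bf Scheme of the proof.} As in \cite{BFM,BFLM}, we split the modes at a threshold $K$, which is a small negative power of $\epsilon$. We use nonresonance below $K$ and the clusters above $K$. The difference is that the two ranges are treated independently, each from the sole a priori bound on the $H^s$ norm.

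The high modes solve, up to a negligible error, a linear equation whose potential depends on the solution. We do not expand this potential. We only use that it has many bounded derivatives in $x$ \emph{and in} $t$. Multiply the solution by a time window and expand it in time frequencies $k$ and space frequencies $a$. The potential couples only nearby points $(k,a)$, and the equation is elliptic away from the points $(\omega_a,a)$. Hence the solution is negligible in the gaps between clusters, and almost no mass flows across them. This gives an almost conserved quantity at once, see \eqref{Q}.

For the low modes we truncate the system at the much larger frequency $K^3$ and take a formal Birkhoff integral of the truncated system. Any loss of a power of $K$ independent of $s$ is harmless, so it suffices to know that the vector fields are bounded. The distance between $K$ and $K^3$ makes the truncation error negligible.

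Several ingredients are borrowed. Periodizing in time and separating clusters in the space--time lattice is Bourgain's idea for linear equations \cite{Bou}; see also \cite{Wang}, and \cite{Del,BM,BL} for other linear results. Lemma \ref{para} is a crude form of Bony's paralinearization \cite{Bony}. Lemma \ref{offdiag} rests on the commutator argument of \cite{DS}, applied to the actions as in \cite{BFLM}. Almost invariants quadratic in the time harmonics of the solution occur in the modulated Fourier expansions of \cite{CHL}. Formal integrals are classical \cite{Gus}. Polynomials with merely bounded vector fields, averaged along a group of isometries, are also used in \cite{SLD}.

We point out that the functional setting of \cite{BFLM} takes the spectral projectors to be real, although this is not listed among the hypotheses of the theorem. We keep a weaker form of this convention and state it explicitly in \eqref{conj}; see Subsection \ref{remarks}.

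\section{Statement of the Abstract Theorem}

Let $(M,g)$ be a compact Riemannian manifold without boundary, and put $\la u,v\ra:=\int_Mu\bar v\,dx$. For a real function $Q$, define $\nabla_{\bar u}Q$ by $dQ(u)h=2\Re\la\nabla_{\bar u}Q(u),h\ra$. The equation under study is
\begin{equation}\label{eq}
\im\dot u=H_Lu+f(u)\,,\qquad f:=\nabla_{\bar u}P\,.
\end{equation}
Its Hamiltonian is $H_0+P$, where $H_0(u):=\la H_Lu,u\ra$.

\subsection{Assumptions on the linear system}

A \emph{system of quantum actions} consists of commuting selfadjoint pseudodifferential operators $I_1,\dots,I_d$ of order one such that $c_1\sqrt{1-\Delta_g}\le(1+\sum_jI_j^2)^{1/2}$ for some $c_1>0$, and whose joint spectrum $\Lambda$ lies in $\Z^d+\kappa$ for some $\kappa\in\R^d$. For $a\in\Lambda$, let $\Pi_a$ be the orthogonal projector on the joint eigenspace. We write $\la a\ra:=1+|a|$.

\begin{hyp}{L.0}\label{L0}
$H_L=h_L(I_1,\dots,I_d)$ for a system of quantum actions and a function $h_L:\R^d\to\R$. We set $\omega_a:=h_L(a)$.
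\end{hyp}

The function $\bar u$ evolves with the operator $\overline H_L:u\mapsto\overline{H_L\bar u}$. Our standing convention is that
\begin{equation}\label{conj}
\overline H_L\ \text{commutes with the projectors }\Pi_a\,.
\end{equation}

\begin{hyp}{L.1}\label{L1}
For some $C_1,C_2>0$ and $\beta>1$, one has $|\omega_a-C_1|a|^\beta|\le C_2$ on $\Lambda$.
\end{hyp}

Fix disjoint intervals $\Sigma_n$ of uniformly bounded length, called \emph{bands}, which cover the set of frequencies. A multi-index $((a_1,\sigma_1),\dots,(a_q,\sigma_q))\in(\Lambda\times\{\pm1\})^q$ is \emph{resonant} if its entries can be paired so that each pair has opposite signs and frequencies in the same band.

\begin{hyp}{L.2}\label{L2}
For each $q\ge3$ there are $\gamma,\tau>0$ such that every nonresonant multi-index of length $q$ satisfies
\[
|\sigma_1\omega_{a_1}+\dots+\sigma_q\omega_{a_q}|\ge\gamma\big(\max_j\la a_j\ra\big)^{-\tau}\,.
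\]
\end{hyp}

\begin{hyp}{L.3}\label{L3}
There are $C,\delta,C_\delta>0$ and a partition of $\Lambda$ into clusters $\Omega_\alpha$ such that
\begin{itemize}
\item[i.] $\sup_{\Omega_\alpha}|a|\le C\inf_{\Omega_\alpha}|a|$ for every $\alpha$;
\item[ii.] $|a-b|+|\omega_a-\omega_b|\ge C_\delta(|a|^\delta+|b|^\delta)$ whenever $a$ and $b$ lie in different clusters.
\end{itemize}
\end{hyp}

\subsection{Assumption on the nonlinearity and statement}

\begin{hyp}{P}\label{HP}
$P$ vanishes to order at least three at $u=0$, and
\[
P(u)=\int_MF\big(\|u\|_{L^2}^2,u(x),x\big)\,dx\,,
\]
where $F(\xi,z,x)$ is real valued and $C^\infty$, in the real sense, for $x\in M$ and $(\xi,z)$ near the origin of $\R\times\C$.
\end{hyp}

\begin{theorem}\label{main}
In the above setting, assume Hypotheses \ref{L0}--\ref{L3} and \ref{HP}. For every integer $r\ge3$ there is $s_r\in\N$ such that, for every $s\ge s_r$, there are $\epsilon_0,c,C>0$ with the following property. If $\epsilon:=\|u_0\|_s<\epsilon_0$, then \eqref{eq} has a unique solution $u\in C^0((-T_\epsilon,T_\epsilon);H^s(M;\C))$ with $u(0)=u_0$, where $T_\epsilon>c\epsilon^{-r}$, and
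\[
\|u(t)\|_s\le C\epsilon\qquad\text{for }|t|<T_\epsilon\,.
\]
\end{theorem}

\subsection{Remarks on the assumptions}\label{remarks}

\begin{itemize}
\item (Conjugation) The paper \cite{BFLM} works with the identity $\Pi_a\bar u=\overline{\Pi_au}$; see the formula after its Definition 4.4, and its expression (5.2) of $H_0$. This identity gives $\overline H_L=H_L$, hence \eqref{conj}. More generally, \eqref{conj} holds whenever $H_L$ is a function of $\Delta_g$. It also holds whenever conjugation permutes the joint eigenspaces, as on tori, Lie groups and rotation invariant surfaces. Actions with no relation to conjugation are covered neither by the proof in \cite{BFLM} nor by ours.
\item (Bands) In \cite{BFLM} the bands are those of its Lemma 2.6. They are a particular case of ours, since we need no lower bound on the gaps between bands.
\end{itemize}

\section{Functional setting}

\subsection{Phase space}

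For $s\ge0$ we use on $H^s$ the norm $\|u\|_s^2:=\sum_a\la a\ra^{2s}\|\Pi_au\|_{L^2}^2$. Since $1+\sum_jI_j^2$ is elliptic, this norm is equivalent to the usual one and each $\Pi_a$ has finite rank. In particular, conjugation is bounded for $\|\cdot\|_s$. For $S\subset\Lambda$ we put $\Pi_S:=\sum_{a\in S}\Pi_a$. The projectors $\Pi^{\le L}$ and $\Pi^{\ge L}$ correspond to $\la a\ra\le L$ and $\la a\ra\ge L$.

Fix an integer $s_0>\frac12\dim M$. We recall that, for $s\ge s_0$, the space $H^s$ is an algebra, and that for smooth $G$ the map $(\xi,u)\mapsto G(\xi,u(\cdot),\cdot)$ is $C^\infty$ from a neighbourhood of the origin of $\R\times H^s$ to $H^s$ (see \cite[Ch.~13]{Tay}). Now
\begin{equation}\label{f}
f(u)=\partial_{\bar z}F(\|u\|_0^2,u,\cdot)+\varphi(u)u\,,\qquad
\varphi(u):=\int_M\partial_\xi F(\|u\|_0^2,u,x)\,dx\in\R\,.
\end{equation}
So $f$ is smooth near the origin of each $H^s$, $s\ge s_0$, with $f(0)=0$ and $df(0)=0$. Each derivative of $f$ is bounded on a small enough ball. By the contraction principle, \eqref{eq} has a unique local solution for small data, and this solution continues as long as it stays in a small ball of $H^s$.

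\subsection{High and low modes}

Let $w_a$ be the minimum of $\la b\ra$ over all $b$ such that $\omega_b$ is in the band of $\omega_a$. For $\lambda\in\{1,2,4,\dots\}$, let $S_\lambda$ be the union of the clusters with $\lambda\le\min_{\Omega_\alpha}\la a\ra<2\lambda$. The sets $S_\lambda$ partition $\Lambda$. By \ref{L1} and \ref{L3}.i there is $C_0\ge1$ such that
\[
w_a\le\la a\ra\le C_0w_a\quad\text{on }\Lambda\,,\qquad
\lambda\le\la a\ra\le C_0\lambda\quad\text{on }S_\lambda\,.
\]
Given $K\ge1$, define the energies of the low and of the high modes by
\[
J(u):=\sum_{w_a\le C_0K}w_a^{2s}\|\Pi_au\|_0^2\,,\qquad
E(u):=\sum_{\lambda\ge K}\lambda^{2s}\|\Pi_{S_\lambda}u\|_0^2\,.
\]
Every mode is counted once or twice, so
\begin{equation}\label{equiv}
C_0^{-2s}\|u\|_s^2\le J(u)+E(u)\le2\|u\|_s^2\,.
\end{equation}

Throughout Sections \ref{low.sec} and \ref{high.sec}, $u\in C^0([0,T];H^s)$ is a solution of \eqref{eq} with
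\begin{equation}\label{apriori}
\|u(t)\|_s\le\rho\qquad\text{for }0\le t\le T\,.
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ may depend on $s$, on the integers $m,N,j$ below and on the time windows. They never depend on $u,t,T,\rho,K,\lambda$. We always take $\rho\le1$ small enough and $K$ large enough in terms of $s,m,N$.

\section{An approximate integral for the low modes}\label{low.sec}

\begin{proposition}\label{low}
For every $m\ge3$ there is an integer $\eta\ge1$ such that, for all $s\ge s_0$,
\[
|J(u(T))-J(u(0))|\lesssim K^\eta\big(\rho^3+T\rho^{m+1}+TK^{s_0-s}\big)\,.
\]
\end{proposition}

What matters is that $\eta$ does not depend on $s$. Put $L:=K^3$. We work on the finite dimensional space $\cX:=\operatorname{Ran}\Pi^{\le L}$, with the notation
\[
X_Q:=-\im\nabla_{\bar u}Q\,,\qquad\{Q,R\}:=dQ\,X_R\,.
\]
Let $P_q$ be the term of degree $q$ in the Taylor expansion of $P|_{\cX}$, and put $H^{(m)}:=H_0+P_3+\dots+P_m$.

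\subsection{Solution of the homological equation}

\begin{definition}
A real homogeneous polynomial $R$ of degree $q\ge3$ on $\cX$, given for each $L$, is \emph{moderate} if there is $\eta$ such that, for every $\varsigma\ge s_0$,
\begin{equation}\label{moderate}
\|X_R(v)\|_\varsigma\le C_\varsigma L^\eta\|v\|_\varsigma^{q-1}\,.
\end{equation}
Here $C_\varsigma$ is independent of $L$, and $\eta$ is independent of both $L$ and $\varsigma$.
\end{definition}

The $P_q$ are moderate, with $\eta=0$, because $f$ is smooth on each $H^\varsigma$. The bracket of two moderate polynomials is moderate, by polarization and the identity $X_{\{Q,R\}}=dX_Q\,X_R-dX_R\,X_Q$.

\begin{lemma}\label{homological}
If $R$ is moderate, there are moderate $\chi,Z$ of the same degree such that $\{H_0,\chi\}+R=Z$ and, for every $s$, $\{J,Z\}=0$.
\end{lemma}

\begin{proof}
Let the angles $\vartheta=(\vartheta_a)_{\la a\ra\le L}$ act on $\cX$ by $e^{\im\vartheta}v:=\sum_ae^{\im\vartheta_a}\Pi_av$. Expand $R=\sum_kR_k$, where $R_k(v)$ is the mean over $\vartheta$ of $e^{-\im k\cdot\vartheta}R(e^{\im\vartheta}v)$. The action is symplectic and preserves each norm $\|\cdot\|_\varsigma$. Hence $\Re R_k$ and $\Im R_k$ satisfy \eqref{moderate} with the same constants as $R$. Moreover,
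\[
\overline{R_k}=R_{-k}\,,\qquad\{H_0,R_k\}=\im(k\cdot\omega)R_k\,,\qquad
\{J,R_k\}=\im\Big(\sum_{w_a\le C_0K}k_aw_a^{2s}\Big)R_k\,.
\]
Only the $k$ with $k\cdot\vartheta=\sigma_1\vartheta_{a_1}+\dots+\sigma_q\vartheta_{a_q}$ for some multi-index can occur, and there are $O(L^{dq})$ of them. Call $k$ resonant if $\sum_{\omega_a\in\Sigma_n}k_a=0$ for every $n$, and set
\[
Z:=\sum_{k\text{ resonant}}R_k\,,\qquad
\chi:=\sum_{k\text{ nonresonant}}\frac{\im R_k}{k\cdot\omega}\,.
\]
In the second sum $|k\cdot\omega|\ge\gamma L^{-\tau}$, by \ref{L2}. So $Z$ and $\chi$ are real and moderate, and they solve the equation. Finally $\{J,Z\}=0$, because $w_a$ is constant on each band.
\end{proof}

\subsection{Proof of Proposition \ref{low}}

\begin{lemma}\label{integral}
There are $\eta'$, depending on $m$ but not on $s$, and a real polynomial $\widetilde J$ on $\cX$ such that, for $\|v\|_s\le\rho$ and $h\in\cX$,
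\begin{gather}
|\widetilde J(v)-J(v)|\lesssim L^{\eta'}\rho^3\,,\qquad
|\{\widetilde J,H^{(m)}\}(v)|\lesssim L^{\eta'}\rho^{m+1}\,,\label{int1}\\
|d\widetilde J(v)h|\lesssim L^{\eta'}\rho\,\min\big(\|h\|_s,\ K^{2(s-s_0)}\|h\|_{s_0}\big)\,.\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
We compute with formal power series on $\cX$, and write $O_{m+1}$ for a series with no term of degree $\le m$. If $\chi$ has degree $q\ge3$, the operator $Ad_\chi:=\{\cdot,\chi\}$ raises degrees by $q-2$. So $e^{Ad_\chi}$ is well defined and invertible, and it preserves brackets by the Jacobi identity.

Start from $H^{(m)}$. For $q=3,\dots,m$ in turn, apply Lemma \ref{homological} to the term $R$ of degree $q$ of the current series, obtaining $\chi_q$ and $Z_q$, and then apply $e^{Ad_{\chi_q}}$ to the series. This replaces $R$ by $Z_q$ and leaves the lower degrees unchanged. All terms of degree $\ge3$ remain moderate, since $\{H_0,\chi_q\}=Z_q-R$ is moderate. The product $\cT$ of these operators is independent of $s$, and
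\[
\cT H^{(m)}=H_0+Z_3+\dots+Z_m+O_{m+1}\,.
\]
Hence $\{\cT^{-1}J,H^{(m)}\}=\cT^{-1}\{J,\cT H^{(m)}\}=O_{m+1}$. Let $\widetilde J=J_2+\dots+J_m$, with $J_2=J$, be the part of degree $\le m$ of $\cT^{-1}J$. Then $\{\widetilde J,H^{(m)}\}$ is also $O_{m+1}$, that is,
\begin{equation}\label{bracket}
\{\widetilde J,H^{(m)}\}=\sum_{\substack{p,q\le m\\ p+q-2>m}}\{J_p,P_q\}\,.
\end{equation}

For a homogeneous $Q$ of degree $p$, put $|Q|_\varsigma:=\sup_{\|v\|_\varsigma\le1}|Q(v)|$. Polarization gives $|dQ(v)h|\lesssim|Q|_\varsigma\|v\|_\varsigma^{p-1}\|h\|_\varsigma$. Therefore \eqref{moderate} implies $|\{Q,R\}|_\varsigma\lesssim L^\eta|Q|_\varsigma$. Each $J_p$ is a fixed linear combination of iterated brackets of $J$ with the $\chi_q$. So there is $\eta'=\eta'(m)$ such that
\[
|J_p|_\varsigma+|\{J_p,P_q\}|_\varsigma\lesssim L^{\eta'}|J|_\varsigma\,,\qquad\varsigma\in\{s_0,s\}\,.
\]
Since $|J|_s\le1$ and $|J|_{s_0}\le(C_0K)^{2(s-s_0)}$, this and \eqref{bracket} give \eqref{int1} and \eqref{int2}.
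\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Let $v:=\Pi^{\le L}u$. As $L\ge C_0^2K$, we have $J(v)=J(u)$. By \eqref{eq},
\[
\dot v=X_{H^{(m)}}(v)+e_1+e_2\,,\qquad e_2:=-\im\Pi^{\le L}\big(f(u)-f(v)\big)\,,
\]
where $e_1$ is the Taylor remainder of $-\im\Pi^{\le L}f(v)$. One has
\[
\|e_1\|_s\lesssim\rho^m\,,\qquad\|e_2\|_{s_0}\lesssim\|u-v\|_{s_0}\le K^{-3(s-s_0)}\,.
\]
Lemma \ref{integral} then gives $|\frac d{dt}\widetilde J(v)|\lesssim L^{\eta'}(\rho^{m+1}+K^{s_0-s})$. Integrate over $[0,T]$, use the first bound in \eqref{int1} at both ends, and take $\eta\ge3\eta'$.
\end{proof}

\section{Almost conserved quantities for the high modes}\label{high.sec}

Put $\nu:=\frac12\min(\delta,1)$.

\begin{proposition}\label{high}
For every integer $N\ge1$ there is $s(N)\in\N$ such that, for all $s\ge s(N)$,
\[
|E(u(T))-E(u(0))|\lesssim\rho^3+\rho^2K^{-2\nu}+TK^{-N}\,.
\]
\end{proposition}

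Until the final summation we fix $\lambda\ge K$ with $S_\lambda\ne\emptyset$.

\subsection{The linearized equation}

The pair $U:=(u,\bar u)$ solves
\begin{equation}\label{system}
\im\bs\dot U=\bH U+\bff\,,
\end{equation}
where $\bs:=\operatorname{diag}(1,-1)$, $\bH:=\operatorname{diag}(H_L,\overline H_L)$ and $\bff:=(f(u),\overline{f(u)})$. Projectors act on pairs componentwise. We freeze the nonlocal terms in \eqref{f} by setting
\[
G(t,z,x):=F(\|u(t)\|_0^2,z,x)+\varphi(u(t))|z|^2\,,
\]
so that $f(u)=G_{\bar z}(t,u,\cdot)$. Since $G$ is real, the matrix
\[
V(t,x):=\begin{pmatrix}G_{z\bar z}&G_{\bar z\bar z}\\ G_{zz}&G_{z\bar z}\end{pmatrix}(t,u(t,x),x)
\]
is Hermitian.

\begin{lemma}\label{regular}
If $n\in\N$ and $s\ge s_0+n\beta$, then $\|V\|_{C^n([0,T]\times M)}\lesssim1$.
\end{lemma}

\begin{proof}
By \ref{L1}, $H_L$ is bounded from $H^{\varsigma+\beta}$ to $H^\varsigma$. Also, $f$ is smooth on $H^\varsigma$ for $\varsigma\ge s_0$. Differentiating \eqref{eq}, we find by induction on $j\le n$ that $u\in C^j([0,T];H^{s-j\beta})$, with $\|\partial_t^ju\|_{s-j\beta}\lesssim1$. As $H^{s-j\beta}\subset C^{n-j}(M)$, the function $u$ is bounded in $C^n([0,T]\times M)$. By the chain rule, so are $\|u\|_0^2$, $\varphi(u)$ and $V$.
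\end{proof}

\begin{lemma}\label{para}
Let $s\ge s_0+N+2$. Put $\mu:=\lambda^{1-1/s}$, $y:=u-\Pi^{\le\mu}u$ and $Y:=(y,\bar y)$. Then, at every time,
\[
\|Y\|_0\lesssim\lambda^{1-s}\,,\qquad
\|\Pi^{\ge\lambda/2}(U-Y)\|_0+\|\Pi^{\ge\lambda/2}(\bff-VY)\|_0\lesssim\lambda^{-s-N}\,.
\]
\end{lemma}

\begin{proof}
First, $\|y\|_0\le\mu^{-s}=\lambda^{1-s}$. Let $v:=u-y$ and $\psi:=G_{\bar z}(t,v,\cdot)$. Taylor's formula at the point $z=u(t,x)$ gives
\[
\bff-VY=(\psi,\bar\psi)+O(|y|^2)\,.
\]
The last term has $L^2$ norm $\lesssim\|y\|_{s_0}\|y\|_0\le\mu^{s_0-2s}\le\lambda^{s_0+2-2s}\le\lambda^{-s-N}$.

For every $j$ we have $\|v\|_{C^j}\lesssim\|v\|_{s_0+j}\le\mu^j$. By the chain rule, $v,\bar v,\psi,\bar\psi$ are all $O(\mu^j)$ in $C^j(M)$, hence in $H^j$. So their images under $\Pi^{\ge\lambda/2}$ have $L^2$ norm $\lesssim(\mu/\lambda)^j=\lambda^{-j/s}$. It remains to choose $j\ge s(s+N)$.
\end{proof}

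\subsection{The space--time lattice}

Let $\T:=\R/2\pi\Z$. In the rest of this section, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\T\times M)$. For $(k,a)\in\Z\times\Lambda$, let $\Pi_{(k,a)}$ be the orthogonal projector on the functions $e^{-\im k\theta}\psi(x)$ with $\psi\in\operatorname{Ran}\Pi_a$. For $\Gamma\subset\Z\times\Lambda$, let $\Pi_\Gamma$ be the sum of these projectors over $\Gamma$. We use the distance $|k-l|+|a-b|$ between $(k,a)$ and $(l,b)$.

\begin{lemma}\label{offdiag}
For every $N'\in\N$ there is $n$ such that, for $W\in C^n(\T\times M)$ and disjoint $\Gamma,\Gamma'\subset\Z\times\Lambda$,
\[
\|\Pi_\Gamma W\Pi_{\Gamma'}\|_{L^2\to L^2}\le C_{N'}\operatorname{dist}(\Gamma,\Gamma')^{-N'}\|W\|_{C^n}\,.
\]
\end{lemma}

\begin{proof}
Put $q:=N'+d+2$, and first take $W\in C^\infty(M)$. The commutator of scalar pseudodifferential operators of orders $1$ and $0$ has order $0$, and operators of order $0$ are bounded on $L^2$ \cite[\S18.1]{Hor}. So the $q$-fold commutator $W_j:=[I_j,\dots[I_j,W]\dots]$ is bounded. Moreover,
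\[
\Pi_aW_j\Pi_b=(a^j-b^j)^q\,\Pi_aW\Pi_b\,.
\]
Thus the linear maps $W\mapsto\la a-b\ra^q\Pi_aW\Pi_b$, for $a,b\in\Lambda$, are pointwise bounded on the Fr\'echet space $C^\infty(M)$. By the Banach--Steinhaus theorem they are bounded by $C\|W\|_{C^{n'}}$ for some $n'$. This bound extends to $W\in C^{n'}(M)$ by density.

Now let $W\in C^n(\T\times M)$ with $n:=n'+q$. Its $k$-th Fourier coefficient in $\theta$ is $O(\la k\ra^{-q}\|W\|_{C^n})$ in $C^{n'}(M)$. Therefore
\[
\|\Pi_{(k,a)}W\Pi_{(l,b)}\|_{L^2\to L^2}\le C\,(1+|k-l|+|a-b|)^{-q}\|W\|_{C^n}\,.
\]
Since $(k-l,a-b)\in\Z^{d+1}$, Schur's test concludes the proof.
\end{proof}

We now draw a boundary inside the gap which surrounds the clusters of $S_\lambda$. Put
\[
\ell:=\lambda^\nu\,,\qquad D(k,a):=\min_{b\in S_\lambda}\big(|k-\omega_b|+|a-b|\big)\,.
\]
The function $D$ is $1$-Lipschitz. Define the following subsets of $\Z\times\Lambda$:
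\begin{gather*}
A:=\Z\times S_\lambda\,,\qquad B:=\{D\le2\ell\}\,,\qquad B^+:=\{D\le3\ell\}\,,\\
\cC_j:=\{|D-2\ell|\le2^{-j}\ell\}\,,\quad j\ge0\,.
\end{gather*}
The $\cC_j$ are shrinking collars of the boundary of $B$, all contained in $B^+$. As $\lambda$ is large and $\ell\le\sqrt\lambda$, Hypothesis \ref{L1} gives
\begin{equation}\label{geo1}
\la a\ra\ge\lambda/2\quad\text{on }A\cup B^+\,,\qquad
k+\min_{b\in\Lambda}\omega_b\ge\ell\quad\text{on }B^+\,.
\end{equation}
If $a\in S_\lambda$, then $|k-\omega_a|\ge D(k,a)$. If $a\notin S_\lambda$, then \ref{L3}.ii gives $|\omega_a-\omega_b|+|a-b|\ge4\ell$ for all $b\in S_\lambda$, whence $|k-\omega_a|\ge4\ell-D(k,a)$. It follows that
\begin{equation}\label{geo2}
|k-\omega_a|\ge\ell\qquad\text{on }\cC_0\text{ and on the symmetric difference }A\triangle B\,.
\end{equation}

\subsection{The solution is negligible between clusters}

Take $n$ from Lemma \ref{offdiag} with $N'\ge(N+1)/\nu$, and fix an integer $s(N)\ge s_0+n\beta+N+2$. Assume $s\ge s(N)$ and $T>2\pi$.

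A \emph{window} is a real function $\phi\in C_c^\infty((1,2))$. Given $t\in[0,T-2\pi]$, we set
\[
U_\phi(\theta,x):=\phi(\theta)\,U(t+\theta,x)\,,\qquad0\le\theta\le2\pi\,,
\]
and regard this as a function on $\T\times M$. The same notation applies to $u$, $\bar u$, $Y$ and $\bff$. By \eqref{system},
\begin{equation}\label{window}
(\im\bs\partial_\theta-\bH)U_\phi=\im\bs U_{\phi'}+\bff_\phi\,.
\end{equation}
By \eqref{conj}, the operator on the left commutes with $\Pi_{(k,a)}$. On the range of this projector it equals
\begin{equation}\label{symbol}
\operatorname{diag}\big(k-\omega_a,\ -k-\overline H_L\big)\,.
\end{equation}
The selfadjoint operator $\overline H_L$ has the same spectrum as $H_L$. So $k+\overline H_L\ge\ell$ on $B^+$, by \eqref{geo1}. From \eqref{apriori} and \eqref{geo1} we also have, for every window,
\begin{equation}\label{trivial}
\|\Pi_{A\cup B^+}U_\phi\|+\|\Pi_{A\cup B^+}\bff_\phi\|\lesssim\rho\lambda^{-s}\,.
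\end{equation}

Fix a real $\zeta\in C_c^\infty((0,2\pi))$ equal to $1$ on $[1,2]$, and put $V^t(\theta,x):=\zeta(\theta)V(t+\theta,x)$. This matrix is Hermitian, and it is bounded in $C^n(\T\times M)$ by Lemma \ref{regular}.

\begin{lemma}\label{local}
Let $\Gamma\subset\Gamma'\subset B^+$, and suppose that the distance from $\Gamma$ to the complement of $\Gamma'$ is $\gtrsim\ell$. Then, for every window $\phi$,
\[
\|\Pi_\Gamma\bff_\phi-\Pi_\Gamma V^t\Pi_{\Gamma'}U_\phi\|\lesssim\lambda^{-s-N}\,.
\]
\end{lemma}

\begin{proof}
The difference equals
\[
\Pi_\Gamma(\bff-VY)_\phi+\Pi_\Gamma V^t\Pi_{\Gamma'}(Y-U)_\phi+\Pi_\Gamma V^t(1-\Pi_{\Gamma'})Y_\phi\,.
\]
The first two terms are $O(\lambda^{-s-N})$ by Lemma \ref{para} and \eqref{geo1}. By Lemmas \ref{offdiag} and \ref{para}, the third is $O(\ell^{-N'}\lambda^{1-s})=O(\lambda^{-s-N})$.
\end{proof}

\begin{lemma}\label{collar}
For every $j\ge0$ and every window $\phi$,
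\[
\|\Pi_{\cC_j}U_\phi\|\lesssim\lambda^{-s}(\ell^{-j}+\lambda^{-N})\,.
\]
\end{lemma}

\begin{proof}
The case $j=0$ follows from \eqref{trivial}. On $\cC_0$, the operator \eqref{symbol} has an inverse of norm at most $\ell^{-1}$, by \eqref{geo1} and \eqref{geo2}. Apply $\Pi_{\cC_{j+1}}$ to \eqref{window}, and use Lemma \ref{local} with $\Gamma=\cC_{j+1}$ and $\Gamma'=\cC_j$. This gives
\[
\ell\,\|\Pi_{\cC_{j+1}}U_\phi\|\lesssim\|\Pi_{\cC_j}U_{\phi'}\|+\|\Pi_{\cC_j}U_\phi\|+\lambda^{-s-N}\,.
\]
Since $\phi'$ is again a window, the claim follows by induction on $j$.
\end{proof}

\subsection{Proof of Proposition \ref{high}}

The linear flow preserves each term of $E$, and $\|f(u)\|_s\|u\|_s\lesssim\rho^3$. Hence
\begin{equation}\label{short}
|E(u(t))-E(u(t'))|\lesssim\rho^3|t-t'|\,,
\end{equation}
which settles the case $T\le2\pi$. For $T>2\pi$, fix a window with $\int\phi^2=1$ and define
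\begin{equation}\label{Q}
Q_\lambda(t):=\la\bs U_\phi,\Pi_BU_\phi\ra=\|\Pi_Bu_\phi\|^2-\|\Pi_B\bar u_\phi\|^2\,.
\end{equation}

\medskip\noindent
{\bf Step 1: $Q_\lambda$ is almost conserved.} The operator $\bH$ is selfadjoint and commutes with $\Pi_B$. So \eqref{system} gives
\[
\dot Q_\lambda=2\Im\la\bH U_\phi+\bff_\phi,\Pi_BU_\phi\ra=2\Im\la\Pi_B\bff_\phi,\Pi_BU_\phi\ra\,.
\]
Fix $j\ge N/\nu$. Lemma \ref{local} with $\Gamma=B$ and $\Gamma'=B\cup\cC_j$, followed by Lemma \ref{collar}, yields
\[
\Pi_B\bff_\phi=\Pi_BV^t\Pi_BU_\phi+O(\lambda^{-s-N})\,.
\]
The first term does not contribute to $\dot Q_\lambda$, because $V^t$ is Hermitian. By \eqref{trivial} we conclude that
\begin{equation}\label{flux}
|\dot Q_\lambda|\lesssim\lambda^{-2s-N}\,.
\end{equation}

\medskip\noindent
{\bf Step 2: $Q_\lambda$ is close to the mass in $S_\lambda$.} Project the first component of \eqref{window} on $A\triangle B$ and the second on $B$. By \eqref{geo1}, \eqref{geo2}, \eqref{symbol} and \eqref{trivial},
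\[
\|\Pi_{A\triangle B}u_\phi\|+\|\Pi_B\bar u_\phi\|\lesssim\rho\lambda^{-s}\ell^{-1}\,.
\]
By orthogonality, $Q_\lambda=\|\Pi_Au_\phi\|^2+O(\rho^2\lambda^{-2s-2\nu})$. Furthermore,
\[
\|\Pi_Au_\phi\|^2=\int\phi(\theta)^2\,\|\Pi_{S_\lambda}u(t+\theta)\|_0^2\,d\theta\,.
\]
Summing over the dyadic $\lambda\ge K$ with $S_\lambda\ne\emptyset$, we get
\[
\sum_\lambda\lambda^{2s}Q_\lambda(t)=\int\phi(\theta)^2E(u(t+\theta))\,d\theta+O(\rho^2K^{-2\nu})\,.
\]
By \eqref{flux}, the left side changes by $O(TK^{-N})$ between $t=0$ and $t=T-2\pi$. By \eqref{short}, the integral equals $E(u(0))+O(\rho^3)$ at the first of these times and $E(u(T))+O(\rho^3)$ at the second. \qed

\section{From almost conservation to almost global existence}

\begin{proof}[Proof of Theorem \ref{main}]
Given $r$, put $m:=r+2$ and take $\eta$ from Proposition \ref{low}. Set
\[
N:=2\eta(r+3)\,,\qquad s_r:=s(N)\ge s_0+N\,.
\]
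For $s\ge s_r$ and small $\epsilon=\|u_0\|_s>0$, choose
\[
\rho:=2C_0^s\epsilon\,,\qquad K:=\rho^{-1/(2\eta)}\,.
\]
Then $K^\eta=\rho^{-1/2}$ and $K^{s_0-s}\le K^{-N}=\rho^{r+3}$.

Suppose that the solution exists and satisfies \eqref{apriori} on $[0,T]$, with $T\le\rho^{-r}$. By Propositions \ref{low} and \ref{high}, the change of $J+E$ between the times $0$ and $T$ is $O(\rho^{5/2}+\rho^{2+\nu/\eta})$. So \eqref{equiv} gives, for $\epsilon$ small enough,
\[
\|u(T)\|_s^2\le2C_0^{2s}\epsilon^2+O(\rho^{5/2}+\rho^{2+\nu/\eta})\le\tfrac34\rho^2\,.
\]
Thus $\|u(t)\|_s$ cannot reach the value $\rho$ before the time $\rho^{-r}$, and the local theory continues the solution up to that time.

The equation is autonomous, and both propositions are symmetric in the two ends of the time interval. Hence the same argument applies on $[-T,0]$. The theorem follows, with $C=2C_0^s$ and $T_\epsilon=(C\epsilon)^{-r}$.
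\end{proof}

\begin{thebibliography}{BDGS07}

\bibitem[Bam03]{Bam} D.~Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003), 253--285.

\bibitem[BBGI25]{BBGI} D.~Bambusi, J.~Bernier, B.~Gr\'ebert, R.~Imekraz, \emph{Almost global existence for Hamiltonian PDEs on compact manifolds}, arXiv:2502.17969.

\bibitem[BDGS07]{BDGS} D.~Bambusi, J.-M.~Delort, B.~Gr\'ebert, J.~Szeftel, \emph{Almost global existence for Hamiltonian semilinear Klein--Gordon equations with small Cauchy data on Zoll manifolds}, Comm. Pure Appl. Math. 60 (2007), 1665--1690.

\bibitem[BFLM25]{BFLM} D.~Bambusi, R.~Feola, B.~Langella, F.~Monzani, \emph{Almost global existence for some Hamiltonian PDEs on manifolds with globally integrable geodesic flow}, Nonlinearity 38 (2025), no.~5. Numbering refers to arXiv:2402.00521.

\bibitem[BFM24]{BFM} D.~Bambusi, R.~Feola, R.~Montalto, \emph{Almost global existence for some Hamiltonian PDEs with small Cauchy data on general tori}, Comm. Math. Phys. 405 (2024).

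\bibitem[BG06]{BG} D.~Bambusi, B.~Gr\'ebert, \emph{Birkhoff normal form for partial differential equations with tame modulus}, Duke Math. J. 135 (2006), 507--567.

\bibitem[BL22]{BL} D.~Bambusi, B.~Langella, \emph{Growth of Sobolev norms in quasi-integrable quantum systems}, arXiv:2202.04505.

\bibitem[BC24]{BC} J.~Bernier, N.~Camps, \emph{Long time stability for cubic nonlinear Schr\"odinger equations on non-rectangular flat tori}, arXiv:2402.04122.

\bibitem[BFG20]{BFG} J.~Bernier, E.~Faou, B.~Gr\'ebert, \emph{Long time behavior of the solutions of NLW on the $d$-dimensional torus}, Forum Math. Sigma 8 (2020), e12.

\bibitem[BM19]{BM} M.~Berti, A.~Maspero, \emph{Long time dynamics of Schr\"odinger and wave equations on flat tori}, J. Differential Equations 267 (2019), 1167--1200.

\bibitem[Bon81]{Bony} J.-M.~Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 209--246.

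\bibitem[Bou99]{Bou} J.~Bourgain, \emph{On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential}, J. Anal. Math. 77 (1999), 315--348.

\bibitem[CHL08]{CHL} D.~Cohen, E.~Hairer, C.~Lubich, \emph{Long-time analysis of nonlinearly perturbed wave equations via modulated Fourier expansions}, Arch. Ration. Mech. Anal. 187 (2008), 341--368.

\bibitem[Del10]{Del} J.-M.~Delort, \emph{Growth of Sobolev norms of solutions of linear Schr\"odinger equations on some compact manifolds}, Int. Math. Res. Not. (2010), 2305--2328.

\bibitem[DS06]{DS} J.-M.~Delort, J.~Szeftel, \emph{Long-time existence for semi-linear Klein--Gordon equations with small Cauchy data on Zoll manifolds}, Amer. J. Math. 128 (2006), 1187--1218.

\bibitem[Gus66]{Gus} F.~G.~Gustavson, \emph{On constructing formal integrals of a Hamiltonian system near an equilibrium point}, Astron. J. 71 (1966), 670--686.

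\bibitem[H\"or85]{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[SLD26]{SLD} M.~Sun, X.~Li, Y.~Dong, \emph{Long-time stability of nonlinear Klein--Gordon equations on compact manifolds with boundary}, arXiv:2612.50376.

\bibitem[Tay11]{Tay} M.~E.~Taylor, \emph{Partial differential equations III: Nonlinear equations}, 2nd ed., Springer, 2011.

\bibitem[Wan08]{Wang} W.-M.~Wang, \emph{Logarithmic bounds on Sobolev norms for time dependent linear Schr\"odinger equations}, Comm. Partial Differential Equations 33 (2008), 2164--2179.

\end{thebibliography}
\end{document}
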